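\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}
\usepackage{hyperref}

\DeclareMathOperator{\Proj}{Proj}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sub}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\down}{\mathord{\downarrow}}
\newcommand{\nil}{\langle\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\title{Sobriety and universality of dcpos of commutative C*-subalgebras}
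\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Heunen and Lindenhovius showed that the dcpo of commutative C*-subalgebras of a C*-algebra is algebraic, continuous, or quasi-continuous precisely when the C*-algebra is scattered.
We prove that sobriety of its Scott topology already forces scatteredness.
This comes from a dichotomy: the dcpo is either algebraic, or contains a copy of the dcpo of every separable C*-algebra.
We describe intrinsically which semilattices occur inside such dcpos, in every cardinality, and determine all hereditary properties that characterize scatteredness.
The dcpo of commutative AW*-subalgebras of an AW*-algebra is sober only in finite dimension.
\end{abstract}

\section*{Introduction}

The commutative C*-subalgebras of a C*-algebra $A$, ordered by inclusion, form a dcpo $\CC(A)$. It records which observables of a quantum system can be measured together, and it is natural to analyse it with domain theory. \citet{HL} determined when the usual tools apply. Each of the following conditions on $\CC(A)$ is equivalent to scatteredness of $A$: being algebraic, continuous, meet-continuous, atomistic, quasi-algebraic, or quasi-continuous.

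That theorem leaves room for a weaker theory to cover the other C*-algebras. For complete semilattices such as $\CC(A)$ there are implications
\begin{gather*}
 \text{algebraic}\Rightarrow\text{continuous}\Rightarrow\text{quasi-continuous}\\
 \Rightarrow\text{locally compact}\Rightarrow\text{core-compact}\Rightarrow\text{sober}\Rightarrow\text{well-filtered},
\end{gather*}
where the second line refers to the Scott topology. The last property is automatic \citep{XL}. The other three on that line have, to our knowledge, not been decided for $\CC(A)$. Sobriety is a mild condition, and examples where it fails have been slow to appear:
\begin{itemize}
 \item \citet{Johnstone} built a dcpo that is not sober, and \citet{Isbell} a complete lattice;
 \item \citet{MXLZ} built a countable complete lattice that is not sober;
 \item the regular open sets of $\R$ \citep{XSZ} and the open sets of $\mathbb{Q}$ \citep{HDW} were recently shown to form lattices that are not sober.
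\end{itemize}

We show that the whole chain down to sobriety collapses for $\CC(A)$. The following are equivalent:
\begin{itemize}
 \item the C*-algebra $A$ is scattered;
 \item the Scott topology of $\CC(A)$ is locally compact (Section~\ref{sec:sober});
 \item the Scott topology of $\CC(A)$ is core-compact (Section~\ref{sec:sober});
 \item the Scott topology of $\CC(A)\times\CC(A)$ is the product topology (Section~\ref{sec:sober});
 \item the Scott topology of $\CC(A)$ is sober (Section~\ref{sec:sober}).
\end{itemize}

One could keep weakening the conditions one at a time, but it is better to find all of them at once. An \emph{embedding} is an injection that preserves nonempty infima and directed suprema. A property is \emph{hereditary} when it passes from a complete semilattice to those that embed in it. Sobriety is hereditary, and so is every condition of Heunen and Lindenhovius listed above except atomisticity. We prove the following:
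\begin{itemize}
 \item either $\CC(A)$ is algebraic, or $\CC(B)$ embeds in $\CC(A)$ for every separable C*-algebra $B$ (Section~\ref{sec:hereditary});
 \item a complete semilattice embeds in $\CC(B)$ for some $B$ of density at most $\kappa$ if and only if it has a \emph{complete $\kappa$-sieve} of Scott open sets, if and only if it embeds in $\CC(C([0,1]^\kappa))$ (Sections~\ref{sec:sieves} and~\ref{sec:universal});
 \item a hereditary property of $\CC(A)$ characterizes scatteredness if and only if it holds for all algebraic complete semilattices and fails for the lattice of closed subsets of Baire space (Section~\ref{sec:hereditary}).
\end{itemize}
Thus the list of hereditary conditions equivalent to scatteredness is now complete. Three further results delimit and extend this picture:
\begin{itemize}
 \item some countable complete lattice is not even a retract of any $\CC(A)$, so the known non-sober lattices cannot be imported by a general embedding theorem (Section~\ref{sec:hereditary});
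 \item an AW*-algebra is finite-dimensional if and only if its dcpo of commutative AW*-subalgebras is sober, which strengthens the corresponding results on continuity of \citet{DB} and \citet{HL} (Section~\ref{sec:aw});
 \item the characterizations of scatteredness do not need a unit (Section~\ref{sec:nonunital}).
\end{itemize}

\section{Semilattices}\label{sec:prelim}

We fix terminology, following \citet{GHK} for domain theory. Until Section~\ref{sec:nonunital}, C*-algebras have a unit, which their C*-subalgebras share. The \emph{density} of a metric space is the least cardinality of a dense subset.

\begin{definition}
A \emph{complete semilattice} is a nonempty dcpo in which every nonempty subset has an infimum. A subset of a dcpo is \emph{Scott closed} when it is a lower set closed under directed suprema. A nonempty Scott closed set $Z$ is \emph{irreducible} when $U\cap V$ meets $Z$ for all Scott open sets $U$ and $V$ that meet $Z$. A dcpo is \emph{sober} when every irreducible Scott closed set has a greatest element.
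\end{definition}

In a complete semilattice, every subset with an upper bound has a supremum.

\begin{example}
The following are complete semilattices under inclusion:
\begin{itemize}
 \item the set $\Gamma(P)$ of closed subsets of a topological space $P$;
 \item the set $\Sub(V)$ of closed linear subspaces of a real Banach space $V$;
 \item the set $\CC(A)$ of commutative C*-subalgebras of a C*-algebra $A$.
\end{itemize}
In each case, nonempty infima are intersections and directed suprema are closures of unions.
\end{example}

A C*-algebra is \emph{scattered} when each positive functional on it is a countable sum of multiples of pure states \citep{Jensen}. We use this notion mainly through the next result, whose operator-algebraic part rests on work of \citet{Kusuda}.

\begin{theorem}[{\citealp[Sections 1 and 2]{HL}}]\label{thm:HL}
For a C*-algebra $A$, the following are equivalent:
\begin{enumerate}[(1)]
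 \item $A$ is scattered;
 \item the maximal elements of $\CC(A)$ have scattered spectra;
 \item no element of $\CC(A)$ is $*$-isomorphic to $C([0,1])$;
 \item $\CC(A)$ is algebraic.
\end{enumerate}
\end{theorem}

\begin{definition}
An \emph{embedding} of complete semilattices is an injection $e\colon D\to E$ that preserves nonempty infima and directed suprema. A property of complete semilattices is \emph{hereditary} if $D$ has it whenever $E$ has it and $D$ embeds in $E$.
\end{definition}

Embeddings compose and reflect the order. An injective $*$-homomorphism $B\to A$ induces an embedding $\CC(B)\to\CC(A)$, and the inclusion $\CC(A)\to\Gamma(A)$ is an embedding. The following standard argument relates embeddings to retracts.

\begin{lemma}\label{lem:retract}
If $e\colon D\to E$ is an embedding, then $Z=\down e[D]$ is Scott closed, and there is a Scott continuous map $r\colon Z\to D$ with $r\circ e=\mathrm{id}$ and
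\[
 r(y)\le x\iff y\le e(x)\qquad(x\in D,\ y\in Z).
\]
If $D$ has a greatest element, then $r$ extends to a Scott continuous map $E\to D$.
\end{lemma}
\begin{proof}
Put $r(y)=\bigwedge\{x\mid y\le e(x)\}$. The displayed equivalence holds because $e$ preserves this infimum. It follows that $r$ is monotone and that $r\circ e=\mathrm{id}$.

Let $Y\subseteq Z$ be directed, and put $x=\bigvee r[Y]$. Every element of $Y$ lies below $e(x)$. Hence $\bigvee Y\in Z$ and $r(\bigvee Y)\le x$, and the reverse inequality holds by monotonicity. For the last statement, send $E\setminus Z$ to the greatest element. The extension is Scott continuous because $Z$ is Scott closed.
\end{proof}

So every property inherited by Scott closed subsets and by Scott continuous retracts is hereditary. The lemma also shows that the Scott topology of $D$ is induced from that of $E$, and that the preimage of a principal filter is empty or principal. It follows that algebraicity, continuity, quasi-algebraicity and quasi-continuity are hereditary. Meet-continuity is hereditary because it is an identity between operations that $e$ preserves. The case we need is the following.

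\begin{corollary}\label{cor:soberhered}
Sobriety is hereditary.
\end{corollary}
\begin{proof}
Let $e\colon D\to E$ be an embedding with $E$ sober, and let $I\subseteq D$ be an irreducible Scott closed set. Then $\down e[I]=r^{-1}[I]$ is Scott closed in $E$. An open set meets it only if it meets $e[I]$, so it is irreducible. Its greatest element has the form $e(x)$ with $x\in I$, and then $x$ is the greatest element of $I$.
\end{proof}

\section{Sieves}\label{sec:sieves}

This section isolates an order-theoretic trace of metric completeness that every $\CC(A)$ carries.

Let $\kappa$ be an infinite cardinal, regarded as a discrete space, and let $\kappa^{<\omega}$ be the set of finite sequences in $\kappa$. We write $\nil$ for the empty sequence, $|t|$ for the length of $t$, and $ti$ for $t$ followed by $i$. For $p\in\kappa^\omega$, the initial segment of length $n$ is $p|n$. The \emph{cylinders}
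\[
 [t]=\{p\in\kappa^\omega\mid p\text{ extends }t\}
\]
form a base for $\kappa^\omega$, so a closed set is determined by the cylinders it meets. The space $\kappa^\omega$ is completely metrizable and has density $\kappa$. For $\kappa=\omega$ it is Baire space.

\begin{definition}\label{def:sieve}
A \emph{complete $\kappa$-sieve} on a complete semilattice $D$ is a family $(\U_t)_{t\in\kappa^{<\omega}}$ of Scott open subsets of $D$ such that:
\begin{enumerate}[(S1)]
 \item $\U_t=\bigcup_{i<\kappa}\U_{ti}$ for every $t$;
 \item if $x\nleq y$, then some $\U_t$ contains $x$ but not $y$;
 \item for every $p\in\kappa^\omega$, the set $\bigcap_n\U_{p|n}$ is empty or has a least element.
\end{enumerate}
\end{definition}

The name and the tree structure are borrowed from the complete sieves of general topology \citep{CCN}. Condition (S3) replaces the topological completeness condition used there.

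\begin{example}
Suppose the order of $D$ is the specialization order of a quasi-Polish topology. This happens for instance when $D$ is continuous with a countable basis. By \citet{deBrecht}, such a topology is sober, so its open sets are Scott open, and there is an open continuous surjection $\pi\colon\omega^\omega\to D$. Let $\U_t$ be the image of $[t]$. Then $\bigcap_n\U_{p|n}=\up\pi(p)$, and the $\U_t$ form a complete $\omega$-sieve.
\end{example}

\begin{lemma}\label{lem:metric}
If $P$ is a complete metric space of density at most $\kappa$, then every complete semilattice that embeds in $\Gamma(P)$ has a complete $\kappa$-sieve.
\end{lemma}
\begin{proof}
Fix a base for $P$ of cardinality at most $\kappa$ that contains $\emptyset$. Put $O_{\nil}=P$. Given $O_t$, let $(O_{ti})_{i<\kappa}$ list, with repetitions allowed, the basic open sets of diameter at most $2^{-|t|}$ whose closure lies in $O_t$. Then $O_t=\bigcup_iO_{ti}$. Hence the Scott open sets
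\[
 \U_t=\{F\in\Gamma(P)\mid F\cap O_t\ne\emptyset\}
\]
satisfy (S1).

For (S2), let $F,G\in\Gamma(P)$ and $a\in F\setminus G$. Choose $p$ with $a\in O_{p|n}$ for all $n$. For large $n$, the set $O_{p|n}$ misses $G$, so $\U_{p|n}$ contains $F$ but not $G$.

For (S3), we may assume that all $O_{p|n}$ are nonempty. By completeness they have exactly one common point $a$, and a closed set meets all of them if and only if it contains $a$. So $\{a\}$ is the least element of $\bigcap_n\U_{p|n}$.

Finally, the preimages of the $\U_t$ under an embedding form a complete $\kappa$-sieve. For (S3), note that the preimage of a principal filter is closed under nonempty infima.
\end{proof}

Sieves detect exactly the semilattices of this kind.

\begin{proposition}\label{prop:sieve}
A complete semilattice has a complete $\kappa$-sieve if and only if it embeds in $\Gamma(\kappa^\omega)$.
\end{proposition}
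\begin{proof}
One direction is Lemma~\ref{lem:metric}. For the other, let $(\U_t)$ be a complete $\kappa$-sieve on $D$, and define
\[
 e(x)=\{p\in\kappa^\omega\mid x\in\U_{p|n}\text{ for all }n\}.
\]
This set is closed, since its complement is a union of cylinders. By (S1), it meets $[t]$ if and only if $x\in\U_t$. So $e$ is injective by (S2).

Let $S\subseteq D$ be directed. As $\U_t$ is Scott open, $e(\bigvee S)$ meets $[t]$ if and only if $e(x)$ does for some $x\in S$. Hence $e(\bigvee S)=\overline{\bigcup e[S]}$. Lastly, by (S3) each set $\{x\mid p\in e(x)\}$ is empty or a principal filter, so $e$ preserves nonempty infima.
\end{proof}

\section{Universality}\label{sec:universal}

Our aim here is to embed $\Gamma(\kappa^\omega)$ in the dcpo of a commutative C*-algebra. We first pass from closed sets to closed subspaces, and then from closed subspaces to C*-subalgebras. In both steps the difficulty is to preserve intersections.

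The first lemma is a tree version of the intersection theorem for Lipschitz-free spaces of \citet{AP}. For trees there is a short direct proof.

\begin{lemma}\label{lem:flows}
For $T=\kappa^{<\omega}$, the lattice $\Gamma(\kappa^\omega)$ embeds in $\Sub(\ell^1(T))$.
\end{lemma}
\begin{proof}
For $p\in\kappa^\omega$, define $v_p\in\ell^1(T)$ by $v_p(t)=2^{-|t|}$ if $p\in[t]$, and $v_p(t)=0$ otherwise. For closed $F\subseteq\kappa^\omega$, let $V_F$ be the closed linear span of $\{v_p\mid p\in F\}$. The map $p\mapsto v_p$ is continuous, so $F\mapsto V_F$ preserves directed suprema.

We claim that $V_F$ consists of those $\mu\in\ell^1(T)$ such that:
\begin{enumerate}[(i)]
 \item $\mu(t)=2\sum_{i<\kappa}\mu(ti)$ for all $t\in T$;
 \item $\mu(t)=0$ whenever $[t]\cap F=\emptyset$.
\end{enumerate}
These conditions define a closed subspace that contains $v_p$ for each $p\in F$, so it contains $V_F$. Conversely, let $\mu$ satisfy them. Choose $p_t\in[t]\cap F$ whenever $\mu(t)\ne0$, and put
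\[
 \mu_n=\sum_{|t|=n,\ \mu(t)\neq0}2^n\mu(t)\,v_{p_t}.
\]
The sum converges absolutely, so $\mu_n\in V_F$. The functions $\mu_n$ and $\mu$ agree on sequences of length $n$. Both satisfy (i), so they also agree on shorter sequences. The restriction of any $v_p$ to sequences of length greater than $n$ has norm $2^{-n}$. Therefore
\[
 \|\mu-\mu_n\|\le\sum_{|t|>n}|\mu(t)|+\sum_{|t|=n}|\mu(t)|\longrightarrow0,
\]
which proves the claim.

By (ii), we have $v_p\in V_F$ only if $p\in F$, so $F\mapsto V_F$ is injective. Now let $(F_j)$ be a nonempty family of closed sets, let $\mu\in\bigcap_jV_{F_j}$, and suppose $\mu(t)\ne0$. Applying (i) repeatedly yields $p\in[t]$ with $\mu(p|n)\ne0$ for all $n\ge|t|$. By (ii), each $F_j$ meets every $[p|n]$, and hence contains $p$. So $[t]$ meets $\bigcap_jF_j$. The claim now gives $\mu\in V_{\bigcap_jF_j}$, and the reverse inclusion is clear.
\end{proof}

The second lemma uses the Krein--Smulian theorem \citep[Section V.12]{Conway}: a linear subspace of a dual Banach space is weak* closed as soon as its intersection with the closed unit ball is.

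\begin{lemma}\label{lem:ball}
Let $V$ be a real Banach space, and let $X$ be the closed unit ball of $V^*$ with the weak* topology. Then $\Sub(V)$ embeds in $\CC(C(X))$.
\end{lemma}
\begin{proof}
For $v\in V$, define $\hat v\in C(X)$ by $\hat v(x)=x(v)$. For $W\in\Sub(V)$, let $C_W$ be the C*-subalgebra generated by $\{\hat w\mid w\in W\}$. The map $v\mapsto\hat v$ is isometric, so $W\mapsto C_W$ preserves directed suprema.

By the Stone--Weierstrass theorem, $f\in C_W$ if and only if $f(x)=f(x')$ whenever $x'-x$ lies in the annihilator $W^\perp$. If $v\notin W$, then the Hahn--Banach theorem gives $x\in X\cap W^\perp$ with $\hat v(x)\ne0=\hat v(0)$, so $\hat v\notin C_W$. Hence $W\mapsto C_W$ is injective.

For $f\in C(X)$, consider the directions along which $f$ is constant:
\[
 N_f=\{y\in V^*\mid f(x)=f(x')\text{ for all }x,x'\in X\text{ with }x'-x\in\R y\}.
\]
Then $f\in C_W$ if and only if $W^\perp\subseteq N_f$. We show that $N_f$ is a weak* closed linear subspace.

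First, $y$ lies in $N_f$ provided that for each $\rho\in(0,1)$ there is $\delta>0$ with
\begin{equation}\label{eq:local}
 x+\lambda y\in X\quad\text{and}\quad f(x+\lambda y)=f(x)\qquad\text{for all }x\in\rho X\text{ and }|\lambda|\le\delta .
\end{equation}
Indeed, let $x,x'\in X$ with $x'-x\in\R y$. The segment from $\rho x$ to $\rho x'$ lies in $\rho X$, and can be traversed in finitely many steps of the kind in \eqref{eq:local}. So $f(\rho x)=f(\rho x')$, and letting $\rho\to1$ gives $f(x)=f(x')$.

The set $N_f$ contains $0$ and is closed under scalar multiplication. Let $y,z\in N_f$, and put $\delta=(1-\rho)/(1+\|y\|+\|z\|)$. For $x\in\rho X$ and $|\lambda|\le\delta$, the points $x$, $x+\lambda y$ and $x+\lambda y+\lambda z$ lie in $X$, so $f$ takes the same value at all three. Thus $y+z$ satisfies \eqref{eq:local}, and $N_f$ is a linear subspace.

Next, let $y$ be the weak* limit of a net $(y_\alpha)$ in $N_f\cap X$, and put $\delta=1-\rho$. For $x\in\rho X$ and $|\lambda|\le\delta$, the points $x+\lambda y_\alpha$ lie in $X$ and converge to $x+\lambda y$. By continuity, $f(x+\lambda y)=f(x)$. So $y$ satisfies \eqref{eq:local}, and $N_f\cap X$ is weak* closed. By the Krein--Smulian theorem, $N_f$ is weak* closed.

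Finally, let $(W_j)$ be a nonempty family in $\Sub(V)$, and let $f\in\bigcap_jC_{W_j}$. Then $N_f$ contains the weak* closed linear span of the $W_j^\perp$, which is $(\bigcap_jW_j)^\perp$. Hence $f\in C_{\bigcap_jW_j}$. The reverse inclusion is clear.
\end{proof}

Together, the two lemmas show exactly what can occur inside $\CC(A)$.

\begin{theorem}\label{thm:universal}
Let $D$ be a complete semilattice and $\kappa$ an infinite cardinal. The following are equivalent:
\begin{enumerate}[(1)]
 \item $D$ has a complete $\kappa$-sieve;
 \item $D$ embeds in $\Gamma(\kappa^\omega)$;
 \item $D$ embeds in $\CC(C([0,1]^\kappa))$;
 \item $D$ embeds in $\CC(B)$ for some C*-algebra $B$ of density at most $\kappa$.
\end{enumerate}
For $\kappa=\omega$ they are also equivalent to:
\begin{enumerate}[(1)]\setcounter{enumi}{4}
 \item $D$ embeds in $\CC(A)$ for every C*-algebra $A$ that is not scattered.
\end{enumerate}
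\end{theorem}
\begin{proof}
Proposition~\ref{prop:sieve} gives (1)$\Rightarrow$(2). The set $T=\kappa^{<\omega}$ has cardinality $\kappa$, so the dual unit ball $[-1,1]^T$ of $\ell^1(T)$ is homeomorphic to $[0,1]^\kappa$. Hence Lemmas~\ref{lem:flows} and~\ref{lem:ball} give (2)$\Rightarrow$(3). Polynomials in the coordinates with complex rational coefficients are dense in $C([0,1]^\kappa)$, so (3)$\Rightarrow$(4). Since $\CC(B)$ embeds in $\Gamma(B)$, Lemma~\ref{lem:metric} gives (4)$\Rightarrow$(1).

Now let $\kappa=\omega$. If $A$ is not scattered, it contains a copy of $C([0,1])$ by Theorem~\ref{thm:HL}. By the Hahn--Mazurkiewicz theorem there is a continuous surjection $[0,1]\to[0,1]^\omega$, so $A$ also contains a copy of $C([0,1]^\omega)$. Thus (3)$\Rightarrow$(5). Taking $A=C([0,1])$ gives (5)$\Rightarrow$(4).
\end{proof}

By Lemma~\ref{lem:retract}, if $A$ is not scattered, then every complete lattice with a complete $\omega$-sieve is a Scott continuous retract of $\CC(A)$. By Lemma~\ref{lem:metric}, this includes the closed subsets of any Polish space and the closed subspaces of any separable Banach space.

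\section{Sobriety}\label{sec:sober}

We now decide when $\CC(A)$ is sober. In view of Theorem~\ref{thm:universal}, we only need one non-sober lattice with a complete $\omega$-sieve, and the closed subsets of Cantor space $2^\omega$ will do. This contrasts with the closed subsets of a convergent sequence, which form a sober lattice \citep{CKL}.

Fix a compatible metric on $2^\omega$. Call a subset \emph{thin} when it is nonempty, closed, nowhere dense, and has no isolated points. Every nonempty open set contains a thin set.

\begin{lemma}\label{lem:thin}
If $G\subseteq2^\omega$ is closed and nowhere dense, and $E\subseteq G$ is finite, then there is a thin set $F$ with $F\cap G=E$.
\end{lemma}
\begin{proof}
Choose a thin set disjoint from $G$. For each $a\in E$ and $n\ge1$, choose another thin set disjoint from $G$, inside the ball of radius $1/n$ around $a$. Let $F$ be the union of $E$ and all these sets. Then $F$ is closed, has no isolated points, and meets $G$ in $E$. It is nowhere dense by the Baire category theorem.
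\end{proof}

The irreducibility argument in the next proof adapts that of \citet{MXLZ}, whose example is in the tradition of \citet{Isbell}. One walks through one open set, and leaves a trail that converges into the other.

\begin{proposition}\label{prop:cantor}
The lattice $\Gamma(2^\omega)$ is not sober.
\end{proposition}
\begin{proof}
For each $m\ge2$ choose distinct natural numbers $i_m,j_m<m$, in such a way that every ordered pair of distinct natural numbers equals $(i_m,j_m)$ for infinitely many $m$. By recursion on $m\ge0$ we choose:
\begin{itemize}
 \item a finite set $E_m\subseteq\bigcup_{l<m}F_l$;
 \item a thin set $F_m$ with $F_m\cap\bigcup_{l<m}F_l=E_m$, and we write $K_m=F_m\setminus E_m$;
 \item pairwise disjoint finite sets $N_{m,0},N_{m,1},\ldots\subseteq K_m$, such that every point of $F_m$ is within distance $2^{-n}$ of $N_{m,n}$.
\end{itemize}
Lemma~\ref{lem:thin} provides $F_m$, and the sets $N_{m,n}$ exist because $F_m$ is compact without isolated points. The sets $K_m$ are pairwise disjoint. We take $E_0=E_1=\emptyset$, and for $m\ge2$ with $(i_m,j_m)=(i,j)$ we take
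\[
 E_m=N_{i,m}\cup(F_j\cap K_i)\cup\bigcup_{n\le m}N_{j,n}.
\]
This set is finite because $F_j\cap K_i\subseteq E_j$. The construction has the following properties:
\begin{enumerate}[(a)]
 \item $F_m\cap K_l$ is finite whenever $l\ne m$;
 \item $F_m=K_m$ for $m<2$, and $F_m\subseteq K_m\cup K_{i_m}\cup K_{j_m}$ for $m\ge2$;
 \item if $(i_m,j_m)=(i,j)$, then $F_m\cap K_i=N_{i,m}\cup(F_j\cap K_i)$.
\end{enumerate}
Consider the lower set
\[
 \Z=\{F\in\Gamma(2^\omega)\mid F\subseteq F_m\text{ for some }m\}.
\]
It has no greatest element, since by (a) no $F_m$ contains both $F_0$ and $F_1$. We show that it is Scott closed and irreducible.

\emph{The set $\Z$ is Scott closed.} Let $S$ be the union of a directed subset of $\Z$, so that each finite subset of $S$ lies in some $F_m$. It suffices to show that $S$ lies in some $F_m$, and we may assume that $S$ is infinite. By (b), the set $S$ is covered by at most three of the sets $K_l$. Hence $S\cap K_k$ is infinite for some $k$.

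Suppose there is $b\in S\setminus F_k$, say $b\in K_l$ with $l\ne k$. By (a) we can choose $a\in(S\cap K_k)\setminus F_l$. If $F_m$ contains both $a$ and $b$, then $m\notin\{k,l\}$, so $\{i_m,j_m\}=\{k,l\}$ by (b). Now (c) gives two cases:
\begin{itemize}
 \item if $(i_m,j_m)=(k,l)$, then $a\in N_{k,m}$;
 \item if $(i_m,j_m)=(l,k)$, then $b\in N_{l,m}$.
\end{itemize}
Each case determines $m$. So at most two of the sets $F_m$ contain both $a$ and $b$, and by (a) some $c\in S\cap K_k$ lies in none of these. Then no $F_m$ contains $\{a,b,c\}$, a contradiction. Hence $S\subseteq F_k$.

\emph{The set $\Z$ is irreducible.} Let $\U$ and $\V$ be Scott open sets that meet $\Z$. Then $F_i\in\U$ and $F_j\in\V$ for some $i$ and $j$, and we may assume $i\ne j$. We choose numbers $j=m_0<m_1<\cdots$, all different from $i$, such that $F_{m_k}\in\V$ and $(i_{m_{k+1}},j_{m_{k+1}})=(i,m_k)$ for every $k$.

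Given $m_k$, the finite sets $\bigcup_{n\le m}N_{m_k,n}$ increase with $m$, and their supremum is $F_{m_k}$. So they lie in $\V$ for all large $m$. Let $m_{k+1}$ be such an $m$ with $(i_m,j_m)=(i,m_k)$. It exceeds $i$ and $m_k$, and $F_{m_{k+1}}\in\V$ by the definition of $E_{m_{k+1}}$.

By (c), the finite sets $F_{m_k}\cap K_i$ increase with $k$, and contain $N_{i,m_k}$ for $k\ge1$. So their supremum is $F_i\in\U$, and one of them lies in $\U$. For that $k$ we have $F_{m_k}\in\U\cap\V\cap\Z$.
\end{proof}

Recall that a space is \emph{core-compact} when its lattice of open sets is continuous. We can now state the strengthened characterization of scatteredness.

\begin{theorem}\label{thm:sober}
For a C*-algebra $A$, the following are equivalent:
\begin{enumerate}[(1)]
 \item $A$ is scattered;
 \item $\CC(A)$ is locally compact in the Scott topology;
 \item $\CC(A)$ is core-compact in the Scott topology;
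 \item the Scott topology of $\CC(A)\times\CC(A)$ is the product of the Scott topologies;
 \item $\CC(A)$ is sober.
\end{enumerate}
\end{theorem}
\begin{proof}
If $A$ is scattered, then $\CC(A)$ is algebraic by Theorem~\ref{thm:HL}. Its Scott topology then has a base of compact open sets, so (1)$\Rightarrow$(2). Locally compact spaces are core-compact, so (2)$\Rightarrow$(3). If a dcpo is core-compact, then the Scott topology of its product with any dcpo is the product topology \citep[Theorem II-4.13]{GHK}, so (3)$\Rightarrow$(4).

For (4)$\Rightarrow$(5) we adapt the usual argument for lattices \citep[Corollary II-1.12]{GHK}. Let $Z\subseteq\CC(A)$ be an irreducible Scott closed set, and let $R$ be the set of pairs that have an upper bound in $Z$. Then $R$ is a lower set. For a directed family $(x_\alpha,y_\alpha)$ in $R$, the joins $x_\alpha\vee y_\alpha$ exist and form a directed subset of $Z$, whose supremum bounds both $\bigvee x_\alpha$ and $\bigvee y_\alpha$. So $R$ is Scott closed, and by (4) it is closed in the product topology. If $x,y\in Z$, then by irreducibility every basic neighbourhood of $(x,y)$ contains a pair $(z,z)$ with $z\in Z$. Hence $(x,y)\in R$. Thus $Z$ is directed, and contains its supremum.

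Finally, suppose that $A$ is not scattered. By Lemma~\ref{lem:metric} and Theorem~\ref{thm:universal}, the lattice $\Gamma(2^\omega)$ embeds in $\CC(A)$. So $\CC(A)$ is not sober, by Proposition~\ref{prop:cantor} and Corollary~\ref{cor:soberhered}. This proves (5)$\Rightarrow$(1).
\end{proof}

Well-filteredness cannot be added to this list, because every complete semilattice is well-filtered in its Scott topology \citep{XL}.

\section{Hereditary properties}\label{sec:hereditary}

Sobriety is one instance of a general phenomenon, which this section describes. We begin with the dichotomy announced in the Introduction.

\begin{corollary}\label{cor:dichotomy}
For every C*-algebra $A$, exactly one of the following holds:
\begin{enumerate}[(1)]
 \item $A$ is scattered and $\CC(A)$ is algebraic;
 \item $\CC(B)$ embeds in $\CC(A)$ for every separable C*-algebra $B$.
\end{enumerate}
\end{corollary}
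\begin{proof}
At least one holds by Theorems~\ref{thm:HL} and~\ref{thm:universal}. If both held, then $\CC(C([0,1]))$ would embed in a sober semilattice. This contradicts Theorem~\ref{thm:sober} and Corollary~\ref{cor:soberhered}.
\end{proof}

In particular, all separable C*-algebras that are not scattered have dcpos with the same hereditary properties. \citet[Section 1]{HL} remark that they know of no good order-theoretic counterpart to approximate finite-dimensionality. No hereditary counterpart exists: $C(2^\omega)$ is approximately finite-dimensional and $C([0,1])$ is not, yet their dcpos embed in each other.

On the scattered side, the analogue of Theorem~\ref{thm:universal} is elementary.

\begin{lemma}\label{lem:algebraic}
Every algebraic complete semilattice embeds in $\CC(A)$ for some scattered C*-algebra $A$.
\end{lemma}
\begin{proof}
Let $K$ be the set of compact elements of $D$. Then $x\mapsto K\cap\down x$ embeds $D$ in the power set of $K$. Let $X=K\cup\{\infty\}$ be the one-point compactification of the discrete space $K$. It is scattered, so $C(X)$ is scattered by Theorem~\ref{thm:HL}. For $S\subseteq K$, put
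\[
 C_S=\{f\in C(X)\mid f(k)=f(\infty)\text{ for all }k\in K\setminus S\}.
\]
The map $S\mapsto C_S$ is injective and preserves intersections. It preserves directed suprema because $C_S$ is the closed linear span of $1$ and the indicator functions of the points of $S$.
\end{proof}

\begin{theorem}\label{thm:hereditary}
For a hereditary property $\mathsf P$, the following are equivalent:
\begin{enumerate}[(1)]
 \item for every C*-algebra $A$, the dcpo $\CC(A)$ has $\mathsf P$ if and only if $A$ is scattered;
 \item all algebraic complete semilattices have $\mathsf P$, and $\CC(B)$ lacks $\mathsf P$ for at least one separable C*-algebra $B$;
 \item all algebraic complete semilattices have $\mathsf P$, and $\Gamma(\omega^\omega)$ lacks $\mathsf P$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (1)$\Rightarrow$(2), use Lemma~\ref{lem:algebraic} and take $B=C([0,1])$. For (2)$\Rightarrow$(3), note that $\CC(B)$ embeds in $\Gamma(\omega^\omega)$ by Theorem~\ref{thm:universal}.

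Now assume (3). If $A$ is scattered, then $\CC(A)$ is algebraic, and so has $\mathsf P$. Otherwise $\Gamma(\omega^\omega)$ embeds in $\CC(A)$ by Theorem~\ref{thm:universal}, and so $\CC(A)$ lacks $\mathsf P$.
\end{proof}

For example, $\Gamma(\omega^\omega)$ is not meet-continuous: it is the supremum of the finite subsets of $\omega^\omega\setminus\{p\}$, and each of these has empty meet with $\{p\}$. So Theorem~\ref{thm:hereditary} recovers the characterization of scatteredness by meet-continuity.

One might hope that $\CC(A)$ is universal in a cruder sense, and contains every countable complete lattice when $A$ is not scattered. This is false, even for retracts.

\begin{proposition}\label{prop:countable}
There is a countable complete lattice that is not a Scott continuous retract of any Scott closed subset of $\CC(A)$, for any C*-algebra $A$. In particular, it embeds in no $\CC(A)$.
\end{proposition}
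\begin{proof}
Let $L=\omega^{<\omega}\cup\{\bot\}$, where $\bot$ is the least element, and where
\[
 s\le t\iff|s|\ge|t|\text{ and }s_k\le t_k\text{ for all }k<|t|.
\]
Given a nonempty set $S$ of sequences, take the largest $n$ such that all members of $S$ have length at least $n$ and the first $n$ coordinates are bounded on $S$. The $n$ coordinatewise maxima form the supremum of $S$. So $L$ is a complete lattice with greatest element $\nil$. Each sequence $t$ is the supremum of the chain $(ti)_{i\in\omega}$. For $p\in\omega^\omega$, the sequences $p|n$ decrease, and their infimum is $\bot$.

Suppose that $Z\subseteq\CC(A)$ is Scott closed, and that $e\colon L\to Z$ and $r\colon Z\to L$ are Scott continuous with $r\circ e=\mathrm{id}$. For $p\in\omega^\omega$, put $C_p=\bigcap_ne(p|n)\in Z$. Then $r(C_p)\le p|n$ for all $n$, so $r(C_p)=\bot$. The algebras $C_p$ increase with $p$ in the pointwise order, so they form a directed family below $e(\nil)$.

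Let $a_0\in e(\nil)$ and $\delta>0$. Since $e(t)=\overline{\bigcup_ie(ti)}$, we can recursively choose $p\in\omega^\omega$ and $a_n\in e(p|n)$ with $\|a_{n+1}-a_n\|<2^{-n-1}\delta$. The limit of the $a_n$ lies in $C_p$, within distance $\delta$ of $a_0$. Hence $e(\nil)=\bigvee_pC_p$. Applying $r$ gives $\nil=\bot$, a contradiction. The last statement follows from Lemma~\ref{lem:retract}.
\end{proof}

Two related questions are not answered here. We have no intrinsic description of the retracts of the dcpos $\CC(A)$, as opposed to the semilattices that embed in them. And for uncountable $\kappa$, we have not determined all $A$ for which $\Gamma(\kappa^\omega)$ embeds in $\CC(A)$.

\section{AW*-algebras}\label{sec:aw}

An \emph{AW*-algebra} is a C*-algebra whose projections form a complete lattice, and whose maximal commutative C*-subalgebras are generated by projections. Von Neumann algebras are examples. An \emph{AW*-subalgebra} is a C*-subalgebra that is an AW*-algebra with the same suprema of projections. The commutative AW*-subalgebras of $A$ form a dcpo $\A(A)$.

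\citet[Section 9]{HL} proved that $\A(A)$ is continuous only when $A$ is finite-dimensional, extending a result of \citet{DB} for von Neumann algebras. We show that sobriety suffices here too.

Write $\Pi(I)$ for the complete lattice of equivalence relations on a set $I$, ordered by reverse inclusion. Its suprema are intersections, and the infimum of a family is the equivalence relation that the family generates.

\begin{lemma}\label{lem:partitions}
If $I$ is countably infinite, then $\Gamma(2^\omega)$ embeds in $\Pi(I)$.
\end{lemma}
\begin{proof}
We may take $I$ to be the set of clopen subsets of $2^\omega$. For closed $F\subseteq2^\omega$, declare $a\sim_Fb$ when the symmetric difference $a\triangle b$ misses $F$. The class of $\emptyset$ determines $F$, so $F\mapsto{\sim_F}$ is injective. It preserves suprema, because an open set misses $\overline{\bigcup_jF_j}$ if and only if it misses each $F_j$.

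Let $(F_j)$ be a nonempty family, and suppose that $a\triangle b$ misses $\bigcap_jF_j$. By compactness, $a\triangle b$ is a disjoint union of clopen sets $c_1,\ldots,c_n$, each of which misses some $F_j$. Consecutive terms of the sequence
\[
 a,\quad a\triangle c_1,\quad a\triangle c_1\triangle c_2,\quad\ldots,\quad a\triangle c_1\triangle\cdots\triangle c_n=b
\]
are then related by some $\sim_{F_j}$. So nonempty infima are preserved as well.
\end{proof}

\begin{theorem}\label{thm:aw}
For an AW*-algebra $A$, the following are equivalent:
\begin{enumerate}[(1)]
 \item $A$ is finite-dimensional;
 \item $\CC(A)$ is sober;
 \item $\A(A)$ is sober.
\end{enumerate}
\end{theorem}
\begin{proof}
An AW*-algebra is scattered if and only if it is finite-dimensional \citep[Section 9]{HL}. So (1) and (2) are equivalent by Theorem~\ref{thm:sober}. In finite dimension $\A(A)=\CC(A)$, so they imply (3).

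Suppose that $A$ is infinite-dimensional. Then a maximal commutative C*-subalgebra $M$ is infinite-dimensional \citep[Exercise 4.6.12]{KR}, and it is an AW*-subalgebra \citep[Section 4]{Berberian}. The map $C\mapsto\Proj(C)$ identifies the C*-subalgebras of $M$ that are generated by projections with the Boolean subalgebras of $\Proj(M)$ \citep[Section 8]{HL}. By definition, the AW*-subalgebras correspond to the Boolean subalgebras that are closed under all suprema.

The complete Boolean algebra $\Proj(M)$ is infinite, so it contains a countably infinite family $(p_a)_{a\in I}$ of nonzero orthogonal projections with supremum $1$. The suprema of subfamilies form a copy of the power set of $I$. Let $N\in\A(A)$ be the corresponding subalgebra. The Boolean subalgebras of the power set of $I$ that are closed under all unions correspond to the partitions of $I$. Hence the principal ideal $\down N$ of $\A(A)$ is isomorphic to $\Pi(I)$.

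By Lemma~\ref{lem:partitions}, Proposition~\ref{prop:cantor} and Corollary~\ref{cor:soberhered}, the lattice $\down N$ is not sober. It is Scott closed in $\A(A)$, so $\A(A)$ is not sober either.
\end{proof}

\section{Nonunital C*-algebras}\label{sec:nonunital}

To finish, we remove the standing assumption on units, which takes only an observation. For an arbitrary C*-algebra $A$, let $\CC_0(A)$ be the poset of all commutative closed $*$-subalgebras of $A$, including $\{0\}$. Let $A^+=A\oplus\C1$ be the result of adjoining a new unit, even if $A$ already has one.

\begin{theorem}
For every C*-algebra $A$, the poset $\CC_0(A)$ is isomorphic to $\CC(A^+)$, and $A$ is scattered if and only if $A^+$ is. Consequently, Theorem~\ref{thm:sober}, Corollary~\ref{cor:dichotomy} and Theorem~\ref{thm:hereditary} hold for arbitrary C*-algebras, with $\CC_0$ in place of $\CC$.
\end{theorem}
\begin{proof}
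A unital subalgebra of $A^+$ contains $a+\lambda1$ if and only if it contains $a$. So the monotone maps $C\mapsto C+\C1$ and $C\mapsto C\cap A$ are mutually inverse.

Let $\chi$ be the character of $A^+$ with kernel $A$. The pure states of $A^+$ are $\chi$ and the canonical extensions of the pure states of $A$. Every positive functional on $A^+$ is the sum of a nonnegative multiple of $\chi$ and the canonical extension of its restriction to $A$. Restriction and canonical extension both preserve countable sums of positive functionals. Hence $A$ is scattered if and only if $A^+$ is.

The last statement follows because $A^+$ is separable when $A$ is, and because $\CC(B)$ embeds in $\CC_0(B)$ when $B$ is unital.
\end{proof}

\end{document}
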